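\documentclass[10pt, oneside]{amsart}

\title{Relations between global transfer systems of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, textheight = 25cm, textwidth = 16cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fami}{\mathcal{F}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Nin}{N_\infty}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Img}{Im}
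\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Global transfer systems classify global $\Nin$-operads. For the family of all compact Lie groups, we determine when an intersection of global transfer systems is contained in a join of finitely generated ones. It follows that finitely generated systems with the same underlying permutation actions generate a lattice that is free on their joins. For finite $p$-groups this gives a presentation whose only relations are the axioms of a transfer system, and it solves the word problem. The full first-order theory is undecidable already for $p$-groups of class two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the relations that hold between global transfer systems. Given a family $\fami$ of compact Lie groups, such a system is a class of finite index inclusions $K \leq H$ of groups in $\fami$, closed under composition and under pullback along homomorphisms. These systems form a complete lattice $I_\fami$.

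Barrero \cite{abelian} computed this lattice for abelian compact Lie groups, where it is a product of chains, as a step towards an explicit description of the lattice $I_\Lie$ for all compact Lie groups. We approach $I_\Lie$ through generators and relations. We divide it into classes according to the permutation actions $H \curvearrowright H/K$ that a system can realize, and we find all relations between the finitely generated systems in each class. The proofs use only group theory.

\subsection*{Global $\Nin$-operads}

In global homotopy theory \cite{global}, an object carries compatible actions of all compact Lie groups. A multiplication on such an object can be commutative to various degrees, depending on the inclusions along which it has transfers or norms. These degrees are encoded by global $\Nin$-operads, which are the global version of the operads of Blumberg and Hill \cite{BH}.

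By \cite[Theorem~6.7]{globalNin}, the homotopy category of global $\Nin$-operads is equivalent to the poset $I_\Lie$. Intersections correspond to products in this category, joins correspond to coproducts, and inclusions correspond to maps. So our results determine when a product of such operads maps to a coproduct of operads that are generated by finitely many norms.

\subsection*{Lattices of transfer systems}

For a single finite group $G$, the lattice of $G$-transfer systems is finite. It is a Tamari lattice for cyclic $p$-groups \cite{BBR}, and it is always semidistributive and congruence uniform \cite{LR}.

The closest work to ours in the global setting is that of Balchin and Barrero \cite{BB}. For any family of finite groups they show that the irreducible elements of $I_\fami$ correspond to the subgroups that they call \emph{endopure}, and they recover $I_\fami$ from these as a concept lattice. This gives an algorithm when $\fami$ has finitely many isomorphism classes. For the family of all finite groups, or of all finite $p$-groups, even an inclusion $A_1 \cap A_2 \subset B$ between finitely generated systems is a statement about infinitely many groups. We show how to settle such inclusions.

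\subsection*{Content of this paper}

Let $\fami$ be closed under quotients and extensions. Examples are the families of all compact Lie groups, of all finite groups, and of all finite $p$-groups.

The \emph{shadow} of a system $T$ consists of the inclusions that belong to $T$ after pullback along some surjection. It remembers only the permutation actions that occur in $T$. The systems with a given shadow form a sublattice of $I_\fami$, and these sublattices partition $I_\fami$.

\begin{thmintro}[Theorem~\ref{thmfree}]
Let $\mathcal S$ be the set of finitely generated systems with a given shadow. The sublattice of $I_\fami$ generated by $\mathcal S$ is the free lattice on the join-semilattice $\mathcal S$.
\end{thmintro}

All non-zero systems of finite $p$-groups have the same shadow. This leads to the following non-abelian counterpart of the chain found in \cite{abelian}.

\begin{thmintro}[Theorem~\ref{thmpresentation}]
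The lattice generated by the non-zero finitely generated systems of finite $p$-groups is presented by one generator $[K,H]$ for each proper inclusion $K < H$, subject only to the relations
\[ [\theta^{-1}(K), G] \leq [K,H] \qquad \text{and} \qquad [K,H] \leq [K,L] \vee [L,H]. \]
The same presentation holds inside $I_\Lie$ for the inclusions such that $H$ acts on $H/K$ through a $p$-group.
\end{thmintro}

Both results come from a criterion that needs no assumption on shadows. Call $K \leq H$ \emph{$T$-dense} if no proper subgroup of $H$ containing $K$ is admissible for $T$. Write $\Img(T)$ for the class of images of the inclusions in $T$ under surjections.

\begin{thmintro}[Theorem~\ref{thmcriterion}]
Let $A = A_1 \cap \dots \cap A_m$, where the $A_i$ are arbitrary systems. Let $B = B_0 \vee \dots \vee B_n$, where $B_0$ is finitely generated and the other $B_k$ are built from finitely generated systems by finitely many intersections and joins. Then $A \subset B$ if and only if either $A \subset B_k$ for some $k \geq 1$, or for some $i$ every $B$-dense inclusion in $\Img(A)$ is $A_i$-dense.
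\end{thmintro}

We prove the criterion in three steps. In Section~\ref{sectionimages} we study images and shadows. In Section~\ref{sectionrobust} we show that $B$ cannot distinguish a group from certain finite covers of it. In Section~\ref{sectioncriterion} we use wreath products to build such a cover that belongs to all the $A_i$ at once.

Section~\ref{sectionfree} deduces the first two theorems. In Section~\ref{sectionword} we obtain algorithms. In particular, for arbitrary finite groups, it is decidable whether an intersection of finitely generated systems is contained in a given lattice expression. In Section~\ref{sectionnilpotent} we show that no algorithm can handle arbitrary first-order statements, and we find exactly which nilpotent families behave like the abelian one.

We do not determine $I_\Lie$ up to isomorphism. We also leave open the word problem for arbitrarily nested expressions in systems with different shadows, outside the cases of Theorem~\ref{thmword}.

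Several ideas are borrowed. The form of the criterion, and the deduction of freeness from it, follow Whitman \cite{Whitman} and Dean \cite{Dean}. The use of covers that small targets cannot detect is modelled on the sparse incomparability lemma for graphs \cite{NR}. Writing a constant function as a commutator in a wreath product is a device of B.~H.~Neumann and H.~Neumann \cite{NN}.

\subsection*{Conventions}

Subgroups are closed and homomorphisms are continuous. A \emph{family} is a non-empty class of compact Lie groups closed under isomorphisms and subgroups. For a set of primes $\pi$, a \emph{$\pi$-number} is a positive integer with all prime factors in $\pi$, and a \emph{$\pi$-group} is a finite group whose order is a $\pi$-number. We write $[a,b] = aba^{-1}b^{-1}$ for elements of a group.

We use two classical theorems. Every compact Lie group has a finite subgroup that meets all of its components \cite{Lee}. By Jordan's theorem \cite[\S 36]{CR}, every finite subgroup of $\mathrm U(d)$ has an abelian normal subgroup whose index is bounded in terms of $d$.

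\section{Admissible and dense subgroups}

In this section $\fami$ is any family.

\begin{defi}
A \emph{pair} $(K,H)$ consists of a group $H \in \fami$ and a finite index subgroup $K$. It is \emph{proper} if $K \neq H$. Its \emph{pullback} along $\theta \colon G \to H$, with $G \in \fami$, is $(\theta^{-1}(K), G)$. The \emph{composite} of $(K,L)$ and $(L,H)$ is $(K,H)$.

A \emph{global $\fami$-transfer system}, or just a \emph{system}, is a class $T$ of pairs that contains all $(H,H)$ and is closed under pullbacks and composites \cite[Definition~2.3]{abelian}. If $(K,H) \in T$ we write $K \leq_T H$ and call $K$ \emph{$T$-admissible} in $H$.
\end{defi}

We write $0$ for the smallest system and $\gen S$ for the system generated by a set of pairs $S$. A system is \emph{finitely generated} if $S$ can be chosen finite. Note that a pair has only finitely many intermediate subgroups.

\begin{lemm}
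\label{lemmbasic}
\begin{enumerate}[i)]
\item A pair $(K,H)$ lies in $\gen S$ if and only if there is a chain $K = L_0 \leq \dots \leq L_r = H$ whose steps are pullbacks of pairs in $S$. It lies in a join of systems if and only if there is a chain each of whose steps lies in one of them.
\item If $K \leq_T H$ and $L \leq H$, then $K \cap L \leq_T L$. The $T$-admissible subgroups of $H$ are closed under conjugation and finite intersections. A finite product of pairs in $T$ lies in $T$, provided that the product group is in $\fami$.
\item Let $A = A_1 \cap \dots \cap A_m$. If $J_i \leq_A L_i \leq_{A_i} G$ and $J_i \leq L_j$ for all $i$ and $j$, then $J_1 \cap \dots \cap J_m \leq_A G$.
\end{enumerate}
\end{lemm}
\begin{proof}
Chains as in i) can be pulled back and concatenated, which proves i). For ii), pull back along inclusions, conjugations and projections, and compose.

For iii), restricting $J_j \leq_A L_j$ to $J_i$ gives $J_i \cap J_j \leq_A J_i$. So $J = \bigcap_j J_j$ satisfies $J \leq_A J_i \leq_A L_i \leq_{A_i} G$. Hence $J \leq_{A_i} G$ for every $i$.
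\end{proof}

\begin{defi}
A pair $(K,H)$ is \emph{$T$-dense} if $H$ is the only $T$-admissible subgroup of $H$ that contains $K$.
\end{defi}

Dense pairs play the role of the left class in the factorization systems of \cite{FOO}, and they also appear in \cite{BB}.

\begin{lemm}
\label{lemmdense}
\begin{enumerate}[i)]
\item For each pair $(K,H)$ there is a smallest $T$-admissible subgroup $\overline K$ of $H$ containing $K$, and $(K, \overline K)$ is $T$-dense. A system $A$ is not contained in $T$ if and only if it contains a proper $T$-dense pair.
\item Let $(K,H)$ be $T$-dense, let $P \leq_T G$, and let $\theta \colon H \to G$ satisfy $\theta(K) \leq P$. Then $\theta(H) \leq P$. In particular, images and finite products of $T$-dense pairs are $T$-dense.
\item A pair is $(T \vee T')$-dense if and only if it is both $T$-dense and $T'$-dense. If $(K,H)$ is not $\gen S$-dense, then $K \leq \theta^{-1}(K_0) \neq H$ for some $(K_0,H_0) \in S$ and some $\theta \colon H \to H_0$.
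\end{enumerate}
\end{lemm}
\begin{proof}
The subgroup $\overline K$ exists by Lemma~\ref{lemmbasic}~ii), and $(K,\overline K)$ is dense because $T$ is closed under composites. If $(K,H)$ is in $A$ but not in $T$, then $(K, \overline K)$ is a proper pair in $A$. Conversely, a proper $T$-dense pair is not in $T$.

Part ii) holds because $K \leq \theta^{-1}(P) \leq_T H$. For iii), take the last proper step of a chain from Lemma~\ref{lemmbasic}~i).
\end{proof}

\begin{constr}
\label{constrwreath}
For a finite $H$-set $\Omega$ and a group $Y$, let $Y \wr_\Omega H = Y^\Omega \rtimes H$, where $H$ acts by $({}^h u)(\omega) = u(h^{-1}\omega)$. On the stabilizer of $\omega \in \Omega$ in this group, \emph{evaluation} $(u,h) \mapsto u(\omega)$ is a homomorphism to $Y$. If $Y$ acts on a set $\Xi$, then $Y \wr_\Omega H$ acts on $\Omega \times \Xi$ by
\[ (u,h)(\omega,\xi) = (h\omega, u(h\omega)\xi). \]

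The \emph{wreath product} $(Y_0,Y) \wr (K,H)$ of two pairs consists of the group $Y \wr_{H/K} H$ and the stabilizer of the base point of $H/K \times Y/Y_0$. When this group is in $\fami$, the wreath product is a composite of a pullback of $(Y_0,Y)$ and a pullback of $(K,H)$. So it lies in every system containing both pairs.
\end{constr}

\section{Images and shadows}
\label{sectionimages}

From here until the end of Section~\ref{sectionword}, the family $\fami$ is closed under quotients and extensions. It then contains all the fibre products and wreath products that we form.

\begin{defi}
A \emph{cover} of a pair $(K,H)$ is a pair $(K',H')$ with a surjection $\rho \colon H' \to H$ such that $\rho(K') = K$. It is an \emph{inflation} if $K' = \rho^{-1}(K)$.

The \emph{image} $\Img(T)$ of a system $T$ is the class of pairs that have a cover in $T$. Its \emph{shadow} $\Sh(T)$ is the class of pairs that have an inflation in $T$.
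\end{defi}

Thus $T \subset \Sh(T) \subset \Img(T)$.

\begin{lemm}
\label{lemmglue}
Let $A = A_1 \cap \dots \cap A_m$, and let $K \leq L_i \leq_{A_i} H$ for each $i$. If every $(K,L_i)$ lies in $\Img(A)$, then so does $(K,H)$. The same holds for $\Sh(A)$.
\end{lemm}
\begin{proof}
Choose covers $\rho_i \colon (K_i',L_i') \to (K,L_i)$ in $A$. We extend them to $H$ using the Kaloujnine--Krasner embedding. Let $s \colon H/L_i \to H$ be a section that sends the base point to $1$, and put $c_h(\omega) = s(\omega)^{-1} h\, s(h^{-1}\omega) \in L_i$. Then $h \mapsto (c_h,h)$ is a homomorphism to $L_i \wr_{H/L_i} H$. Therefore
\[ H_i = \{ (u,h) \in L_i' \wr_{H/L_i} H \mid \rho_i \circ u = c_h \} \]
is a group that surjects onto $H$. Evaluation at the base point is a surjection from the preimage of $L_i$ in $H_i$ onto $L_i'$, and it commutes with the maps to $L_i$.

Let $G$ be the fibre product of the $H_i$ over $H$, and let $\tilde L_i \leq G$ be the preimage of $L_i$. Let $J_i \leq \tilde L_i$ be the preimage of $K_i'$ under evaluation. Then $J_i \leq_A \tilde L_i \leq_{A_i} G$. Also $J_i$ maps into $K$, so it lies in every $\tilde L_j$. By Lemma~\ref{lemmbasic}~iii), $J = \bigcap_i J_i$ is $A$-admissible in $G$.

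Each $k \in K$ lifts to every $K_i'$, and hence to $J$. So $(J,G)$ covers $(K,H)$. If the given covers are inflations, then each $J_i$ is the full preimage of $K$, and so is $J$.
\end{proof}

\begin{prop}
\label{propshadow}
The classes $\Img(T)$ and $\Sh(T)$ are systems. The map $\Sh$ is a closure operator on $I_\fami$ that preserves binary intersections. In particular, the systems with a given shadow form a sublattice.
\end{prop}
\begin{proof}
Let $(K',H')$ cover $(K,H)$, and let $\theta \colon G \to H$. The pullback of $(K',H')$ to $G \times_H H'$ covers $(\theta^{-1}(K),G)$. So $\Img(T)$ is closed under pullbacks.

Let $(K,L)$ and $(L,H)$ be in $\Img(T)$, and choose a cover $\rho \colon (L',H') \to (L,H)$ in $T$. Put $K' = L' \cap \rho^{-1}(K)$. Then $(K',L')$ is a pullback of $(K,L)$, so it lies in $\Img(T)$. By Lemma~\ref{lemmglue} with $m=1$, so does $(K',H')$. This pair covers $(K,H)$, and covers compose, so $(K,H) \in \Img(T)$.

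Both arguments preserve inflations, so they also apply to $\Sh(T)$. It is immediate that $\Sh$ is monotone and idempotent. If a pair has one inflation in $T$ and another in $T'$, their fibre product is an inflation in $T \cap T'$. Finally, if $\Sh(T) = \Sh(T')$ then $T \subset T \vee T' \subset \Sh(T)$, so $T \vee T'$ has the same shadow.
\end{proof}

Let $R$ be the kernel of the action of $H$ on $H/K$. Then $(K,H)$ lies in $\Sh(T)$ if and only if $(K/R,H/R)$ does. In this sense a shadow is a class of finite permutation groups.

\begin{defi}
Let $\pi(T)$ be the set of primes $p$ such that $T$ contains a proper pair of finite cyclic $p$-groups.
\end{defi}

If $p \in \pi(T)$, then $C_{p^a} \leq_T C_{p^b}$ for all sufficiently large $a$ and all $b \geq a$, by \cite[Lemma~3.1]{abelian}. Hence for every $\pi(T)$-number $l$, the system $T$ contains a pair of finite cyclic groups of index $l$. It also follows that $\pi(T \cap T') = \pi(T) \cap \pi(T')$. Lemma~\ref{lemmbasic}~i) gives $\pi(T \vee T') = \pi(T) \cup \pi(T')$.

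\begin{lemm}
\label{lemmfinite}
\begin{enumerate}[i)]
\item If $K \leq_T H$, then $H$ acts on $H/K$ through a $\pi(T)$-group.
\item Every pair in $\Img(T)$ has a cover in $T$ whose kernel is a $\pi(T)$-group.
\end{enumerate}
\end{lemm}
\begin{proof}
For i), the kernel $R$ of the action is $T$-admissible by Lemma~\ref{lemmbasic}~ii). Choose a finite subgroup $F \leq H$ that surjects onto $H/R$. If $p$ divides $|H/R|$, then $F$ has an element $g \notin R$ of $p$-power order. Restricting $R \leq_T H$ to $\gen g$ shows that $p \in \pi(T)$.

For ii), let $\rho \colon (K'',H'') \to (K,H)$ be a cover in $T$, and let $R$ be the kernel of the action of $H''$ on $H''/K''$. Choose a minimal finite subgroup $F \leq H''$ that surjects onto $H''/R$. By minimality $F \cap R$ lies in the Frattini subgroup $\Phi(F)$. Every prime dividing $|F|$ divides $|F/\Phi(F)|$, so $F$ is a $\pi(T)$-group by i).

Put $Q = H/\rho(R)$ and $H' = F \times_Q H$, and let $K' \leq H'$ be the preimage of $F \cap K''$. Then $(K',H')$ is a pullback of $(K'',H'')$, so it lies in $T$. The projection $H' \to H$ is surjective, and its kernel is a subgroup of $F$. It maps $K'$ onto $K$, because $F \cap K''$ surjects onto $K/\rho(R)$.
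\end{proof}

Call $(K,H)$ a \emph{prime tower} if $K$ is joined to $H$ by a chain of normal inclusions of prime index. Every pair of finite nilpotent groups is a prime tower. For a set $\pi$ of primes $p$ with $C_p \in \fami$, let $Z_\pi = \gen{(1,C_p) \mid p \in \pi}$. By Lemma~\ref{lemmbasic}~i), $Z_\pi$ consists of the prime towers whose index is a $\pi$-number.

\begin{lemm}
\label{lemmtower}
If all pairs in $T$ are prime towers, then $\Sh(T) = Z_{\pi(T)}$.
\end{lemm}
\begin{proof}
Lemma~\ref{lemmfinite}~i) gives $T \subset Z_{\pi(T)}$. A chain of normal inclusions in an inflation descends to the original pair, so $\Sh(T) \subset Z_{\pi(T)}$. Conversely, if $p \in \pi(T)$ then $T$ contains some $(C_{p^a},C_{p^{a+1}})$, which is an inflation of $(1,C_p)$.
\end{proof}

\section{Robust transfer systems}
\label{sectionrobust}

A cover of a dense pair need not be dense, because the larger group has more homomorphisms. We now show that density is kept when the kernel consists of values of a suitable group law.

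For a group $N$ and $e \geq 1$, let $V_e(N)$ be the subgroup generated by the commutators $[a^e,b^e]$ with $a,b \in N$. It is normal, it is preserved by homomorphisms, and it can only shrink when $e$ is replaced by a multiple.

\begin{defi}
\label{defibounded}
A system is \emph{bounded} if it is generated by a set of pairs $(K,H)$ in which all the groups $H$ embed into a single unitary group $\mathrm U(d)$.
\end{defi}

Finitely generated systems are bounded. By Jordan's theorem, for each $d$ there is an $e$ such that every homomorphism from a finite group $N$ to $\mathrm U(d)$ is trivial on $V_e(N)$. We call such an $e$ a \emph{Jordan exponent} for the bounded system.

\begin{defi}
\label{defirobust}
A system $B$ is \emph{robust} if for every $B$-dense pair $(K,H)$ there is an $e \geq 1$ with the following property. Suppose that $P \leq_B G$, that $N \leq P$ is a finite subgroup, and that $H' \leq G$ has a surjection $\rho \colon H' \to H$ with
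\[ \ker \rho \leq V_e(N) \qquad \text{and} \qquad \rho^{-1}(K) \leq P. \]
Then $H' \leq P$.
\end{defi}

If $e$ has this property, so do its multiples.

\begin{prop}
\label{proprobust}
Bounded systems are robust. If $B'$ and $B''$ are robust, then so are $B' \vee B''$ and $B' \cap B''$.
\end{prop}
\begin{proof}
In each case let $(K,H)$ be dense for the system in question, and consider data as in Definition~\ref{defirobust}.

Let $B$ be bounded and let $e$ be a Jordan exponent. Choose a chain $P = P_0 \leq \dots \leq P_r = G$ whose steps are pullbacks of generating pairs. We show that $H' \leq P_t$ by descending induction on $t$. Suppose that $H' \leq P_t$, and write $P_{t-1} = \theta^{-1}(K_0)$ with $\theta \colon P_t \to H_0$ and $(K_0,H_0)$ a generating pair. Since $N \leq P_t$, the map $\theta$ is trivial on $V_e(N)$. So its restriction to $H'$ is $\phi \circ \rho$ for some $\phi \colon H \to H_0$. We have $\phi(K) \leq K_0$, and Lemma~\ref{lemmdense}~ii) gives $\phi(H) \leq K_0$. Thus $H' \leq P_{t-1}$.

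For $B' \vee B''$, the pair $(K,H)$ is dense for both systems, and we choose an $e$ that works for both. Take a chain from $P$ to $G$ with steps in $B'$ or $B''$. If $H' \leq P_t$, then robustness applied to $P_{t-1} \leq P_t$ gives $H' \leq P_{t-1}$.

For $B' \cap B''$, we first build a chain $K = K_0 < \dots < K_r = H$ whose steps are $B'$-dense or $B''$-dense. If $K_t \neq H$, then $K_t$ fails to be admissible in $H$ for one of the two systems. We let $K_{t+1}$ be the smallest subgroup above $K_t$ that is admissible for that system, using Lemma~\ref{lemmdense}~i). Choose an $e$ that works for every step. The subgroup $P$ is admissible for both systems. So if $\rho^{-1}(K_t) \leq P$, then robustness applied to the surjection $\rho^{-1}(K_{t+1}) \to K_{t+1}$ gives $\rho^{-1}(K_{t+1}) \leq P$. By induction $H' \leq P$.
\end{proof}

\section{Intersections and joins}
\label{sectioncriterion}

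In this section we prove the criterion. We first find, inside any system, a value of the law $[a^e,b^e]$ that has long orbits.

\begin{lemm}
\label{lemmorbits}
Let $T$ be a system, let $e \geq 1$, and let $q$ be a $\pi(T)$-number. There are a pair $(C_0,C) \in T$ of finite groups and an element $c \in V_e(C)$ all of whose orbits on $C/C_0$ have length $q$.
\end{lemm}
\begin{proof}
Let $l$ be the product of $q$ and the largest $\pi(T)$-number dividing $e^2$. Choose a pair of finite cyclic groups of index $l$ in $T$, and let $(C_0,C)$ be its wreath product with itself. Then $C/C_0 = (\ZZ/l)^2$, and $C$ has elements acting by $a(i,j) = (i+1,j)$ and $b(i,j) = (i,j+i)$. The element $c = [a^e,b^e]$ acts by $(i,j) \mapsto (i,j-e^2)$. Its orbits have length $l/\gcd(l,e^2) = q$.
\end{proof}

\begin{constr}
\label{constrmain}
Let $A = A_1 \cap \dots \cap A_m$. Suppose that we are given:
\begin{enumerate}[i)]
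\item a pair $(K,H)$, with subgroups $K \leq L_i \leq_{A_i} H$ such that $L_i \neq H$ for each $i$;
\item a cover $\rho \colon (K',H') \to (K,H)$ in $A$, with finite kernel $M$;
\item a pair $(Y_0,Y)$ in $A$.
\end{enumerate}
Let $\Omega$ be the disjoint union of the $H$-sets $H/L_i$, with base points $\omega_i$. The group $W = Y \wr_\Omega H$ acts on $X = \Omega \times Y/Y_0$, and we put $x_i = (\omega_i,Y_0)$. Write $\overline w$ for the image in $H$ of $w \in W$, and define
\[ G = \{ (f,w) \in H' \wr_X W \mid \rho(f(x)) = \overline w \text{ for all } x \in X \}. \]
This is an extension of $W$ by $M^X$. Let $G_i \leq G$ be the stabilizer of $x_i$, and let $J_i \leq G_i$ be the preimage of $K'$ under evaluation at $x_i$. Finally put $J = J_1 \cap \dots \cap J_m$.

We regard $Y^\Omega$ as a subgroup of $G$ by taking $f=1$. There is also an embedding $\delta \colon H' \to G$, which sends $h'$ to $(f,w)$ with $f$ constant at $h'$ and $w = (1,\rho(h'))$. Then $G = M^X\, Y^\Omega\, \delta(H')$.

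The subgroup $J$ contains the following:
\begin{itemize}
\item the subgroup $\delta(K')$;
\item the copy of $M$ at each point of $X$ other than the $x_i$;
\item every $u \in Y^\Omega$ such that $u(\omega_i) \in Y_0$ for all $i$.
\end{itemize}
\end{constr}

\begin{lemm}
\label{lemmmain}
The pair $(J,G)$ is proper and lies in $A$. The group $G$ is generated by $J$ and $\delta(H')$.
\end{lemm}
\begin{proof}
Let $\tilde L_i \leq G$ be the preimage of $L_i$, which is the stabilizer of $\omega_i$. Then $\tilde L_i \leq_{A_i} G$. The pair $(G_i,\tilde L_i)$ is the pullback of $(Y_0,Y)$ along evaluation at $\omega_i$, and $(J_i,G_i)$ is a pullback of $(K',H')$. Hence $J_i \leq_A \tilde L_i$.

The image of $J_i$ in $H$ lies in $\rho(K') = K$. So $J_i \neq G$, and $J_i \leq \tilde L_j$ for all $j$. Lemma~\ref{lemmbasic}~iii) gives $J \leq_A G$.

Since $L_i \neq H$, some $h' \in H'$ moves $\omega_i$, necessarily to a point that is not a base point. Conjugation by $\delta(h')$ carries the copy of $Y$ at $\omega_i$ and the copy of $M$ at $x_i$ to copies that lie in $J$. So $J$ and $\delta(H')$ generate a subgroup containing $Y^\Omega$ and $M^X$, and this subgroup is $G$.
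\end{proof}

\begin{thm}
\label{thmcriterion}
Let $A = A_1 \cap \dots \cap A_m$ with $m \geq 1$, where the $A_i$ are arbitrary systems. Let $B = B_0 \vee B_1 \vee \dots \vee B_n$ with $n \geq 0$, where $B_0$ is bounded and $B_1, \dots, B_n$ are robust. Then $A \subset B$ if and only if one of the following holds:
\begin{enumerate}[a)]
\item $A \subset B_k$ for some $k \geq 1$;
\item for some $i$, every $B$-dense pair in $\Img(A)$ is $A_i$-dense.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $A \not\subset B$. Then a) fails. By Lemma~\ref{lemmdense}~i), $A$ contains a proper $B$-dense pair. This pair lies in $\Img(A)$ and is not $A_i$-dense for any $i$, so b) fails too.

Now suppose that a) and b) both fail. We construct a proper $B$-dense pair in $A$.

\emph{Choice of the data.} For each $i$ choose a $B$-dense pair in $\Img(A)$ that is not $A_i$-dense, and let $(K,H)$ be the product of these pairs. It is $B$-dense and lies in $\Img(A)$. The $i$-th factor provides a subgroup $K \leq L_i \leq_{A_i} H$ with $L_i \neq H$. By Lemma~\ref{lemmfinite}~ii) there is a cover $\rho \colon (K',H') \to (K,H)$ in $A$ whose kernel $M$ is a $\pi(A)$-group.

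Choose an $e$ that is a Jordan exponent for $B_0$, and that satisfies Definition~\ref{defirobust} for $(K,H)$ and each of $B_1, \dots, B_n$. Apply Lemma~\ref{lemmorbits} to $A$, $e$ and $q = |M|$, to obtain $(C_0,C)$ and $c$.

For each $k \geq 1$ choose a proper $B_k$-dense pair $(E_k^0,E_k)$ in $A$. Let $(E^0,E)$ be their product, with $E=1$ if $n=0$. Put
\[ (Y_0,Y) = (C_0,C) \wr (E^0,E) \in A, \]
and let $(J,G)$ be the result of Construction~\ref{constrmain}. By Lemmas~\ref{lemmmain} and~\ref{lemmdense}~iii), it remains to show that $(J,G)$ is $B_k$-dense for each $k \geq 0$.

\emph{The kernel consists of values of the law.} We have $X = \Omega \times E/E^0 \times C/C_0$. Let $D \leq Y^\Omega$ be the product of the copies of $C$, which are indexed by $\Omega \times E/E^0$. Then $N = M^X D$ is a finite subgroup of $G$. We claim that
\begin{equation}
\label{eqlaw}
\delta(M) \leq V_e(N).
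\end{equation}
Let $\mathbf c \in D$ have all coordinates equal to $c$. Then $\mathbf c \in V_e(N)$, and all its orbits on $X$ have length $|M|$. Given $r \in M$, choose a point $x$ in each orbit and define $z \in M^X$ by $z(\mathbf c^t x) = r^t$. This is well defined because $r^{|M|} = 1$. The commutator $[z,\mathbf c]$ takes the value $r^t r^{-(t-1)} = r$ at $\mathbf c^t x$, so it equals $\delta(r)$. It lies in $V_e(N)$ because that subgroup is normal in $N$. This proves \eqref{eqlaw}.

\emph{Density for $B_0$.} If $(J,G)$ is not $B_0$-dense, then by Lemma~\ref{lemmdense}~iii) there are a generating pair $(K_0,H_0)$ and a map $\theta \colon G \to H_0$ with $J \leq \theta^{-1}(K_0) \neq G$. By \eqref{eqlaw}, $\theta$ is trivial on $\delta(M)$. So $\theta \circ \delta = \phi \circ \rho$ for some $\phi \colon H \to H_0$.

Now $\phi(K) = \theta(\delta(K')) \leq K_0$, and $(K,H)$ is $B_0$-dense, so $\phi(H) \leq K_0$. Thus $\theta^{-1}(K_0)$ contains both $J$ and $\delta(H')$. This contradicts Lemma~\ref{lemmmain}.

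\emph{Density for $B_k$ with $k \geq 1$.} Let $J \leq P \leq_{B_k} G$. We first show that $N \leq P$. Let $\eta$ be the base point of $E/E^0$. The subgroup $J$ contains all the copies of $C$ and of $M$ that generate $N$, except possibly the copies of $C$ at the points $(\omega_i,\eta)$ and the copies of $M$ at the points $x_i$.

Fix $i$, and consider the embedding $E_k \to E \to Y \to G$ given by the copy of $Y$ at $\omega_i$. It sends $E_k^0$ into $J$. By Lemma~\ref{lemmdense}~ii) it sends $E_k$ into $P$. An element of $E_k \setminus E_k^0$ moves $\eta$, so it conjugates the two exceptional copies for the index $i$ to copies that lie in $J$. Hence $N \leq P$.

The surjection $\delta(H') \cong H' \to H$ has kernel $\delta(M) \leq V_e(N)$. The preimage of $K$ under it is $\delta(K')\delta(M)$, which lies in $P$. Since $B_k$ is robust, $\delta(H') \leq P$. By Lemma~\ref{lemmmain} we conclude that $P = G$.
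\end{proof}

\begin{coro}
\label{corowhitman}
Let $A_1$ and $A_2$ be systems with the same shadow, and let $A = A_1 \cap A_2$.
\begin{enumerate}[i)]
\item If $B$ is bounded and $A \subset B$, then $A_1 \subset B$ or $A_2 \subset B$.
\item If $B_1$ and $B_2$ are robust and $A \subset B_1 \vee B_2$, then $A_i \subset B_1 \vee B_2$ for some $i$, or $A \subset B_k$ for some $k$.
\end{enumerate}
\end{coro}
\begin{proof}
By Proposition~\ref{propshadow}, $A_i \subset \Sh(A) \subset \Img(A)$. So if condition b) of Theorem~\ref{thmcriterion} holds for $i$, then $A_i$ contains no proper $B$-dense pair, which means that $A_i \subset B$. Apply the theorem with $n=0$ for i), and with $B_0 = 0$ and $n=2$ for ii).
\end{proof}

\begin{rem}
In particular, the intersection of two incomparable systems with the same shadow is never finitely generated. Some assumption on shadows is needed here, since $\gen{(1,C_2)} \cap \gen{(1,C_3)} = 0$.
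\end{rem}

\section{Global transfer systems with a given shadow}
\label{sectionfree}

Fix a shadow $\Sigma$ of some finitely generated system. Let $\mathcal S$ be the set of finitely generated systems with shadow $\Sigma$. It is closed under binary joins. Let $\mathcal L$ be the sublattice of $I_\fami$ that it generates. By Propositions~\ref{propshadow} and~\ref{proprobust}, every element of $\mathcal L$ is robust and has shadow $\Sigma$.

\begin{thm}
\label{thmfree}
The lattice $\mathcal L$ is free on the join-semilattice $\mathcal S$. That is, every map $\phi$ from $\mathcal S$ to a lattice that preserves binary joins extends uniquely to a lattice homomorphism on $\mathcal L$.
\end{thm}
\begin{proof}
An \emph{expression} is a formal combination of elements of $\mathcal S$ under binary intersections and joins. Extend $\phi$ to expressions in the evident way. It suffices to show that $s \subset t$ in $I_\fami$ implies $\phi(s) \leq \phi(t)$. We use induction on the total number of operations in $s$ and $t$.

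If $s$ is a join or $t$ is an intersection, the claim follows directly from the inductive hypothesis. If $s,t \in \mathcal S$, it holds because $\phi$ is monotone.

Suppose that $s = s_1 \cap s_2$, and that $t \in \mathcal S$ or $t = t_1 \vee t_2$. By Corollary~\ref{corowhitman}, either $s_i \subset t$ for some $i$, or $s \subset t_k$ for some $k$. In both cases the inductive hypothesis applies.

There remains the case where $s \in \mathcal S$ and $t = t_1 \vee t_2$. Choose a finite generating set of $s$. For each of its pairs, choose a chain with steps in $t_1$ or $t_2$. Since $s \subset \Sigma = \Sh(t_k)$, we can also choose an inflation in $t_k$ of each generating pair, for $k=1,2$.

Let $s_k \subset t_k$ be generated by these inflations and by the steps that lie in $t_k$. Then $s \subset \Sh(s_k) \subset \Sigma$, so $s_k \in \mathcal S$. Moreover $s \subset s_1 \vee s_2$. By induction,
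\[ \phi(s) \leq \phi(s_1) \vee \phi(s_2) \leq \phi(t_1) \vee \phi(t_2) = \phi(t). \qedhere \]
\end{proof}

Let $p$ be a prime with $C_p \in \fami$. Call a pair \emph{$p$-primary} if it is a prime tower of $p$-power index, or equivalently if $H$ acts on $H/K$ through a $p$-group. If $\fami$ is the family of finite $p$-groups, every pair is $p$-primary.

\begin{thm}
\label{thmpresentation}
The sublattice of $I_\fami$ generated by the systems $\gen{(K,H)}$, for the proper $p$-primary pairs $(K,H)$, has the following presentation. There is one generator $[K,H]$ for each isomorphism class of such pairs. The relations are:
\begin{enumerate}[i)]
\item $[\theta^{-1}(K),G] \leq [K,H]$ for each $\theta \colon G \to H$ with $\theta^{-1}(K) \neq G$;
\item $[K,H] \leq [K,L] \vee [L,H]$ for each subgroup $L$ strictly between $K$ and $H$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lemmtower}, the systems with shadow $Z_{\{p\}}$ are exactly the non-zero systems of $p$-primary pairs. So the lattice in the statement is the lattice $\mathcal L$ for this shadow, and the relations clearly hold in it.

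Suppose that elements $[x]$ of some lattice satisfy the relations. By Lemma~\ref{lemmbasic}~i), a proper pair $x \in \gen{x_1, \dots, x_r}$ satisfies $[x] \leq [x_1] \vee \dots \vee [x_r]$. Hence
\[ \gen{x_1, \dots, x_r} \longmapsto [x_1] \vee \dots \vee [x_r] \]
is a well-defined map on $\mathcal S$ that preserves joins. By Theorem~\ref{thmfree} it extends uniquely to $\mathcal L$.
\end{proof}

\section{The word problem}
\label{sectionword}

In this section an expression is a combination, under binary intersections and joins, of systems that are each given by finitely many generating pairs of finite groups. We call these systems its \emph{generators}. The inclusions that we decide are inclusions in $I_\fami$, where $\fami$ may be the family of all compact Lie groups.

By Lemma~\ref{lemmbasic}~i) and recursion on $t$, a finite search decides whether a given pair of finite groups lies in an expression $t$. The same is then true of $t$-density. To use Theorem~\ref{thmcriterion} we also need to compute images of intersections.

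A finitely generated system is generated by a single pair, the product of its generating pairs. So let $A_i = \gen{(K_i,H_i)}$ with $H_i$ finite, and let $A = A_1 \cap \dots \cap A_m$. Put $\Pi = H_1 \times \dots \times H_m$. Let $\mathcal R$ be the finite set of isomorphism classes of pairs $(K,H)$ such that $H$ is a quotient of a subgroup of $\Pi$.

\begin{prop}
\label{propcompute}
The set $\Img(A) \cap \mathcal R$ is the smallest subset $\mathcal U \subset \mathcal R$ with the following properties:
\begin{enumerate}[i)]
\item It contains all $(H,H)$ in $\mathcal R$, and within $\mathcal R$ it is closed under pullbacks, composites and images under surjections.
\item Let $H \leq \Pi$ and $L_i = H \cap \pr_i^{-1}(K_i)$. If $K \leq L_i$ and $(K,L_i) \in \mathcal U$ for all $i$, then $(K,H) \in \mathcal U$.
\end{enumerate}
In particular, this set is computable.
\end{prop}
\begin{proof}
The set $\Img(A) \cap \mathcal R$ has these properties by Proposition~\ref{propshadow} and Lemma~\ref{lemmglue}.

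Conversely, let $(K,H) \in \mathcal R$ have a cover $\rho \colon (K',H') \to (K,H)$ in $A$. We show that $(K,H) \in \mathcal U$ by induction on the index of $K'$ in $H'$. We may assume that $K' \neq H'$. By Lemma~\ref{lemmdense}~iii) there are maps $\theta_i \colon H' \to H_i$ with $K' \leq L_i' \neq H'$, where $L_i' = \theta_i^{-1}(K_i)$. Let $\theta \colon H' \to \Pi$ be their product, and let $N'$ be its kernel.

The pair $(\theta(K'),\theta(L_i'))$ is covered by $(K',L_i')$, which lies in $A$ and has smaller index. So it lies in $\mathcal U$, and ii) gives $(\theta(K'),\theta(H')) \in \mathcal U$.

Put $N = \rho(N')$. Then $(KN/N,H/N)$ is an image of the last pair, so its pullback $(KN,H)$ lies in $\mathcal U$. The pair $(K,KN)$ is covered by $(K',K'N') \in A$, which has smaller index because $K'N' \leq L_1'$. So $(K,KN) \in \mathcal U$, and composing gives $(K,H) \in \mathcal U$.
\end{proof}

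\begin{thm}
\label{thmword}
In each of the following cases there is an algorithm that decides, for expressions $s$ and $t$, whether $s \subset t$ in $I_\fami$:
\begin{enumerate}[i)]
\item all generators of $s$ have the same shadow, and $t$ is arbitrary;
\item all generating pairs in $s$ are prime towers, and $t$ is arbitrary;
\item $s$ is an intersection of generators, and $t$ is arbitrary.
\end{enumerate}
\end{thm}
\begin{proof}
We use recursion on the total number of operations. If $s$ is a generator, we test its generating pairs for membership in $t$. If $s$ is a join or $t$ is an intersection, the problem splits into two smaller ones. So let $s$ be an intersection, and let $t$ be a generator or a join. In case i), Corollary~\ref{corowhitman} reduces the problem to smaller ones.

In case ii), write $s = s_1 \cap s_2$ and $\pi = \pi(s_1) \cap \pi(s_2)$. This set is computable, because $\pi(-)$ turns joins and intersections into unions and intersections, and for a generator it consists of the primes dividing the indices of its generating pairs. By Lemma~\ref{lemmtower}, the systems $s_1 \cap Z_\pi$ and $s_2 \cap Z_\pi$ both have shadow $Z_\pi$, and their intersection is $s$. So Corollary~\ref{corowhitman} applies to them.

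It remains to write $s_i \cap Z_\pi$ as an expression with no more operations than $s_i$. The index is multiplicative along chains, so on systems of prime towers, intersecting with $Z_\pi$ commutes with joins. For the same reason, a generator $\gen S$ intersected with $Z_\pi$ is generated by those pairs $(K \cap L,L)$, with $(K,H) \in S$ and $L \leq H$, whose index is a $\pi$-number.

In case iii), let $s = A = A_1 \cap \dots \cap A_m$ as above. Write $t = B_0 \vee t_1 \vee \dots \vee t_n$, where $B_0$ is finitely generated and each $t_k$ is an intersection. We apply Theorem~\ref{thmcriterion}. Condition a) is decided by recursion.

Condition b) fails for $i$ exactly when some $t$-dense pair in $\Img(A)$ is not $A_i$-dense. By Lemma~\ref{lemmdense}~iii) such a pair has a map to $H_i$, and we may replace the pair by its image under that map. So it is enough to search among the pairs $(K,H)$ with $H \leq H_i$, $K \leq K_i$ and $H \not\leq K_i$. This is a finite search by Proposition~\ref{propcompute}.
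\end{proof}

\begin{rem}
In cases ii) and iii) the algorithm does not depend on $\fami$. So such an inclusion holds for all compact Lie groups as soon as it holds for all finite groups.
\end{rem}

\section{Nilpotent families and undecidability}
\label{sectionnilpotent}

We now drop the assumption that $\fami$ is closed under extensions. Write $\fami_p$ for the family of finite $p$-groups in $\fami$. The splitting by primes in \cite[Proposition~6.1]{abelian} extends to nilpotent groups.

\begin{lemm}
\label{lemmnilpotent}
If $\fami$ consists of finite nilpotent groups, then restriction gives an isomorphism $I_\fami \cong \prod_p I_{\fami_p}$.
\end{lemm}
\begin{proof}
A pair $(K,H)$ is the product of the pairs $(K_p,H_p)$ of its Sylow subgroups. By Lemma~\ref{lemmbasic}~ii), it lies in a system if and only if all of these do. Conversely, given systems $T_p$, the pairs with $(K_p,H_p) \in T_p$ for all $p$ form a system, because homomorphisms preserve Sylow subgroups.
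\end{proof}

So for the family of all finite nilpotent groups, Theorem~\ref{thmpresentation} applies to each factor and Theorem~\ref{thmword} solves the word problem. We end by showing that decidability is lost once quantifiers are allowed.

\begin{constr}
Let $V$ be a finite-dimensional $\FF_p$-vector space, with an endomorphism $\alpha$ that has no eigenvalue in $\FF_p$. Let $\tilde V$ be a free $\ZZ/p^2$-module with $\tilde V/p\tilde V = V$. Put $E_V = \tilde V \rtimes \gen\tau$, where $\tau$ has order $p$ and acts as $1 + p\alpha$.

The Frattini subgroup of $E_V$ is $p\tilde V$. It is central, and the quotient is $V \times \FF_p$. If $g$ and $g'$ have images $(v,a)$ and $(v',a')$ in this quotient, then
\begin{equation}
\label{eqE}
[g,g'] = p\,\alpha(av' - a'v) \qquad \text{and} \qquad g^p = p\left(v + \tbinom p2 a\,\alpha v\right).
\end{equation}
A non-zero functional $\chi$ on $V$ gives a homomorphism $E_V \to \FF_p$. Its kernel defines a pair of index $p$, which we denote by $x(V,\chi)$.

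For each $n \geq 2$ choose an irreducible $(V_n,\alpha)$ of dimension $n$, and a functional $\chi_n \neq 0$ on it. Put $a_n = x(V_n,\chi_n)$, and for $m \neq n$ put $b_{mn} = x(V_m \oplus V_n, \chi_m + \chi_n)$.
\end{constr}

\begin{lemm}
\label{lemmgadget}
The pair $a_k$ is a pullback of $a_n$ if and only if $k=n$. It is a pullback of $b_{mn}$ if and only if $k \in \{m,n\}$.
\end{lemm}
\begin{proof}
The inclusions of summands give the stated pullbacks. Conversely, suppose that $a_k$ is the pullback of some $x(V,\chi)$ along $\theta \colon E_{V_k} \to E_V$. We show that $V$ has an irreducible submodule of dimension $k$.

Since $\theta(\tau)^p = 1$, equation \eqref{eqE} shows that $\theta(\tau)$ has image $(0,a)$ for some $a$. Write $(\phi v,\psi v)$ for the image of $(v,0)$ under the map induced by $\theta$ on Frattini quotients. Then $\phi \neq 0$, because $a_k$ is proper. Applying $\theta$ to the relations \eqref{eqE} in $E_{V_k}$ gives
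\[ \psi(v)\,\phi v' = \psi(v')\,\phi v \qquad \text{and} \qquad a\,\alpha\phi v = \left(1 + \tbinom p2 \psi(\alpha v)\,\alpha\right)\phi\alpha v. \]
The operator in parentheses is invertible, so $\ker\phi$ is invariant under $\alpha$. Hence $\phi$ is injective. Since $k \geq 2$, the first equation now forces $\psi = 0$. The second becomes $a\,\alpha\phi = \phi\alpha$, and so $a \neq 0$. Therefore $\phi(V_k)$ is an irreducible submodule of $V$ of dimension $k$.
\end{proof}

The next proof codes sets by antichains, as is done for the Turing degrees in \cite{SW}.

\begin{thm}
\label{thmdichotomy}
Let $\fami$ be a family closed under quotients and finite products.
\begin{enumerate}[i)]
\item Suppose that for some prime $p$, the family $\fami$ contains $C_{p^2}$ and a non-abelian finite $p$-group. Then true second-order arithmetic is many-one reducible to the first-order theory of the lattice $I_\fami$. In particular, this theory is undecidable.
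\item If there is no such prime and $\fami$ consists of finite nilpotent groups, then $I_\fami$ is a product of chains.
\end{enumerate}
\end{thm}
\begin{proof}
For ii), each $\fami_p$ either consists of abelian groups or has exponent $p$. In the first case $I_{\fami_p}$ is a chain, being the image under restriction of the chain for all finite abelian $p$-groups \cite[Propositions~3.3, 4.4 and~5.3]{abelian}. In the second case every non-zero system contains $(1,C_p)$, and so it contains all pairs. Now use Lemma~\ref{lemmnilpotent}.

For i), we first check that $\fami$ contains every $E_V$. Passing to a quotient, we find a $p$-group $P \in \fami$ whose commutator subgroup has order $p$. Let $w$ be a law of $P \times C_{p^2}$, and write it modulo triple commutators as $\prod_i y_i^{r_i} \prod_{i<j} [y_i,y_j]^{r_{ij}}$. Setting all variables but one, and then all but two, equal to $1$ shows that $p^2 \mid r_i$ and $p \mid r_{ij}$. So $w$ is a law of $E_V$. By Birkhoff's theorem \cite[Chapter~1]{Neumann}, $E_V$ is a quotient of a subgroup of a finite power of $P \times C_{p^2}$.

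Call $j \in I_\fami$ \emph{prime} if, whenever $j$ is contained in the join of a set of systems, it is contained in one of them. This is a first-order property: it says that the systems not containing $j$ are exactly those contained in some fixed system. For a system $T$, let $\mu(T)$ be the set of maximal elements among the primes contained in $T$. Every antichain $\mathcal A$ of primes equals $\mu(\bigvee \mathcal A)$.

Two systems $T$ and $T'$ therefore define a graph, in a first-order way. Its vertex set is $\mu(T)$, and two vertices are adjacent if both are contained in one element of $\mu(T')$. Every set of vertices has the form $\mu(T'')$, so we can quantify over all sets of vertices.

A pair of index $p$ has no intermediate subgroups. By Lemma~\ref{lemmbasic}~i) it generates a prime, and it lies in $\gen x$ only if it is a pullback of $x$. By Lemma~\ref{lemmgadget}, the $\gen{a_n}$ form an antichain, so do the $\gen{b_{mn}}$, and $\gen{a_k} \subset \gen{b_{mn}}$ exactly when $k \in \{m,n\}$. Hence every countably infinite graph is defined by some $T$ and $T'$.

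Fix formulas that interpret $(\mathbb N,+,\cdot)$ on a set of vertices of some countable graph \cite[\S 5.5]{Hodges}. Let $\varphi$ be a sentence of second-order arithmetic. Consider the statement that, for some $T$ and $T'$, these formulas define a structure that satisfies $\varphi$ and the Peano axioms with induction for all sets. This is a first-order sentence about $I_\fami$, computable from $\varphi$, and it holds exactly when $\varphi$ is true.
\end{proof}

Part i) applies to all compact Lie groups, to all finite groups, and to the finite $p$-groups of class at most two.

\end{document}
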